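\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newcommand{\wh}{\widehat}
\newcommand{\hot}{\mathbin{\widehat{\otimes}}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Cl}{\mathbb{C}\mathrm{l}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\h}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fp}{\mathfrak{p}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Ad}{Ad}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
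\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rem}{Remark}

\title{A sharp criterion for the factorisation of equivariant spectral triples.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\parindent=0pt
\parskip=4pt

\begin{abstract}
Let a compact Lie group $G$ act on a separable $C^*$-algebra $A$, and put $\wh A=(A\hot\Cl(\fg))\rtimes G$. We ask when an equivariant spectral triple is the Kasparov product of the Dirac operator along the orbits with a spectral triple for $\wh A$. If $\wh A$ satisfies the universal coefficient theorem, then every triple factorises, with a unique base class, if and only if $K_*(\wh A)$ is locally finite over the representation ring. No Clifford action, positivity or freeness is assumed. For arbitrary $A$ we also characterise the individual classes which factorise. The Dirac operator of a closed spin$^c$ manifold factorises exactly when all stabilisers are finite, while the Cuntz algebras show that a free circle action is not enough in general.
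\end{abstract}
AMS 2020: 19K35, 46L87, 19L47.

\section{Introduction}

This paper determines when a $G$-equivariant spectral triple $(\A,\h,\D)$, for $G$ any compact Lie group, splits in $KK$-theory into a Dirac operator along the orbits and a spectral triple on the orbit space. More precisely, let $A$ be the completion of $\A$ and let $\wh A=(A\hot\Cl(\fg))\rtimes G$. The Dirac operator of $G$ defines a class $\partial_A\in KK_G(A,\wh A)$, and we say that the triple \emph{factorises} if its class is in the range of
$$
\Phi_A:KK^*(\wh A,\C)\to KK^*_G(A,\C),\qquad y\mapsto\partial_A\otimes_{\wh A}y.
$$
For a free action, $\wh A$ is Morita equivalent to $(A\hot\Cl(\fg))^G$, so this is factorisation through the fixed point algebra.

Our main result, Theorem \ref{thm:main}, makes no assumption on the triple. If $\wh A$ satisfies the universal coefficient theorem (UCT), then $\Phi_A$ is bijective if and only if each element of $K_*(\wh A)$ generates an $R(G)$-submodule which is a finitely generated abelian group. In particular, factorisation is automatic and unique whenever $K_*(\wh A)$ is a finitely generated group. If $K_*(\wh A)$ is finitely generated over $R(G)$, as it is for compact manifolds, the condition is already forced by surjectivity of $\Phi_A$. A variant of the sufficiency statement needs no UCT. For a single class and an arbitrary algebra, Theorem \ref{thm:single} shows that a Clifford action satisfying a positivity condition is sufficient for factorisation and, up to homotopy, also necessary.

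The problem was posed in this form by Forsyth and Rennie \cite{FR}. They gave sufficient conditions for abelian $G$, namely the spectral subspace assumption of \cite{CNNR}, a Clifford action on $\h$, and a positivity inequality. \'Ca\'ci\'c and Mesland \cite{CM} treated free actions of connected groups, for triples with a vertical Clifford action and a strong connection. Dirac operators on fibrations are factorised in \cite{KS1,KS2}, and there is a $KK$-theory of orbital Dirac operators for non-free actions on manifolds, \cite{Kas16,LRS}. The opposite problem of lifting a triple from the base is studied in \cite{SW,Wagner}. To our knowledge, no necessary and sufficient condition was known. Unlike \cite{CM,KS1,KS2}, we make statements only about $KK$-classes, and not about unitary equivalence of operators.

Several ideas are borrowed. For free actions on compact spaces, bijectivity of $\Phi_A$ is a form of the classical Adams isomorphism; see \cite{CLL} for finite groups in $KK$-theory. The reduction to a torus through a unitary group follows \cite{RS86,MN07}. Our treatment of the circle combines a dual Pimsner--Voiculescu sequence with an analogue of Ranicki's Novikov ring criterion for finite domination, \cite{Ranicki}.

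We end with examples. The Dirac operator of a closed spin$^c$ $G$-manifold factorises if and only if every stabiliser is finite, which explains the failure on the 2-sphere observed in \cite{FR}. The gauge action on a Cuntz algebra is free, and yet no non-zero class factorises. We also show that neither the UCT nor the uniqueness clause can be deleted from Theorem \ref{thm:main}.

\section{The construction of the vertical module.}\label{sec:vertical}

Throughout, $G$ is a compact Lie group, possibly disconnected, and $(X_j)$ is an orthonormal basis of $\fg$ for an invariant inner product. The Clifford algebra $\Cl(V)$ has odd self-adjoint generators $c(v)$ with $c(v)^2=|v|^2$. All $C^*$-algebras are separable, and $C$ denotes one with trivial action. We write $KK^*=KK^0\oplus KK^1$. A vector is \emph{$G$-finite} if its orbit spans a finite dimensional space.

Unbounded equivariant Kasparov modules $(\A,E,\D)$ are as in \cite[Section 2]{FR}; in particular $\D$ commutes with $G$. Equivariant spectral triples are the modules with coefficients in $\C$, an odd triple being regarded as an even triple for $A\hot\Cl_1$. Every class has an unbounded representative, \cite{BJ}. We recognise products by the following result.

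\begin{thm}[Kucerovsky, \cite{Kuc97,Kuc00}]\label{thm:kuc}
An unbounded module $(E,\D)$ with $E=E_1\hot_BE_2$ represents the product of $(E_1,\D_1)$ and $(E_2,\D_2)$ if the following hold.\\
1) For $e$ in a dense subspace of $A\cdot E_1$, with creation operator $T_e$, the graded commutator of
$\left(\begin{smallmatrix}\D&0\\0&\D_2\end{smallmatrix}\right)$ and
$\left(\begin{smallmatrix}0&T_e\\T_e^*&0\end{smallmatrix}\right)$ is defined on $\dom\D\oplus\dom\D_2$ and bounded.\\
2) Either $\dom\D\subset\dom(\D_1\hot1)$, or the resolvents of $\D$ map $C_c^\infty(\D_1\hot1)E$ into $\dom(\D_1\hot1)$.\\
3) For some $R\in\mathbb R$, $(\D\xi|(\D_1\hot1)\xi)+((\D_1\hot1)\xi|\D\xi)\geq R(\xi|\xi)$ on the common domain.
\end{thm}

Let $A$ be a $\Z_2$-graded $C^*$-algebra with an action $\alpha$ of $G$, and let $G$ act on $\Cl(\fg)$ by $\Ad$. The multiplier algebra of $\wh A=(A\hot\Cl(\fg))\rtimes G$ contains $A$, $\Cl(\fg)$ and unitaries $u_g$. Put
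$$
\D_\fg=i\sum_jc(X_j)\,du(X_j).
$$
Since $[du(X),c(Y)]=c([X,Y])$, this expression is symmetric and commutes with $u$. For an irreducible representation $\pi$, let $e_\pi\in C^*(G)$ be the central projection and $\lambda_\pi\geq0$ the Casimir eigenvalue. Then $\D_\fg e_\pi$ is bounded. As $\D_\fg^2$ is the Casimir element plus first order terms, there is a constant $\kappa$ with
\begin{equation}\label{eq:elliptic}
\D_\fg^2e_\pi\geq(\lambda_\pi-\kappa\lambda_\pi^{1/2})e_\pi .
\end{equation}
So $\D_\fg=\bigoplus_\pi\D_\fg e_\pi$ is self-adjoint and regular, with resolvent in $\Cl(\fg)\rtimes G$. For $G$-finite $a\in A$, the commutator $[\D_\fg,a]_\pm=i\sum_jc(X_j)d\alpha(X_j)(a)$ is bounded.

\begin{defn}
The \emph{vertical module} is the right $\wh A$-module $\wh A$, with $A$ and $G$ acting by left multiplication and with operator $\D_\fg$. Its class is $\partial_A\in KK_G(A,\wh A)$. We define
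$$
\Phi_A:KK^*(\wh A,C)\to KK_G^*(A,C),\qquad\Phi_A(y)=\partial_A\otimes y .
$$
A class $x$ \emph{factorises} if $x=\Phi_A(y)$ for some $y$, which is then called a \emph{base class} of $x$.
\end{defn}

\begin{rem}
Let $G$ be abelian, and let $X$ be the completion of $A$ in the $A^G$-valued inner product. Under the spectral subspace assumption, $\wh A$ acts by compact operators on $X\hot\Cl(\fg)$. Up to orientation, the product of $\partial_A$ with this correspondence is the product of the left-hand and middle modules of \cite{FR}. For a free action the correspondence is a Morita equivalence. Our definition needs neither hypothesis.
\end{rem}

For $z\in KK_G(A,B)$, let $\wh z\in KK(\wh A,\wh B)$ be the descent of $z\hot1_{\Cl(\fg)}$. The ring homomorphism $v\mapsto\wh{v\cdot1_A}$ from $R(G)$ to $KK(\wh A,\wh A)$ gives the usual module structure on $K_*(\wh A)=K^G_*(A\hot\Cl(\fg))$.

\begin{lemma}\label{lem:natural}
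We have $z\otimes\partial_B=\partial_A\otimes\wh z$ for all $z\in KK_G(A,B)$. In particular, $\Phi_A$ is natural in $A$ and $R(G)$-linear.
\end{lemma}

\begin{proof}
Let $\rho$ denote right translation. Let $d_G\in KK_{G\times G}(C(G),\Cl(\fg))$ be the class of the operator $-i\sum_jc(X_j)\rho(X_j)$ on $L^2(G)\otimes\Cl(\fg)$. Here the first copy of $G$ acts by left translation and the second by $\rho\otimes\Ad$. Tensor $d_G$ with $A$, on which the second copy acts, and apply descent for that copy. Then pull back along Green's Morita equivalence $A\cong(C(G)\otimes A)^G\subset(C(G)\otimes A)\rtimes G$.

The resulting module is $L^2(G,\wh A)^G$. The map $\xi\mapsto(g\mapsto u_g^{-1}\xi)$ identifies it with the vertical module, since $\rho(X)$ acts on these functions as $-du(X)$. The lemma follows because the external product with $d_G$ commutes with $z$, descent is a functor, and Green's equivalence is natural.
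\end{proof}

\section{Factorisation of a single spectral triple.}

Recall that $G$ is any compact Lie group. In this section $A$ is an arbitrary graded $G$-algebra.

\begin{defn}
Let $(\A,E_C,\D)$ be an unbounded equivariant Kasparov module with $\overline{AE}=E$. A \emph{Clifford action} is a unital equivariant graded $*$-homomorphism $\eta:\Cl(\fg)\to\End_C(E)$ such that\\
1) $\eta(\Cl(\fg))$ graded commutes with $A$, so that $\wh A$ and $\D_\fg$ act on $E$, and\\
2) a dense $*$-subalgebra of $\wh A$ preserves $\dom\D$ and has bounded graded commutators with $\D$.

It is \emph{positive} if there is $R\in\mathbb R$ such that
\begin{equation}\label{eq:pos}
(\D\xi|\D_\fg\xi)+(\D_\fg\xi|\D\xi)\geq R(\xi|\xi),\qquad\xi\in\dom\D\cap\dom\D_\fg .
\end{equation}
\end{defn}

Since $(\Cl(\fg)\rtimes G)A$ spans a dense subspace of $\wh A$, a Clifford action makes $(E,\D)$ an unbounded Kasparov $\wh A$-$C$-module. We write $[\D,\eta]\in KK(\wh A,C)$ for its class.

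\begin{thm}[The criterion for one class]\label{thm:single}
If $\eta$ is a positive Clifford action on $(\A,E,\D)$, then $[\D]=\Phi_A([\D,\eta])$. Conversely, every element of $KK(\wh A,C)$ is of the form $[\D,\eta]$ with $\eta$ positive. Hence a class factorises if and only if it has a representative with a positive Clifford action.
\end{thm}

\begin{rem}
The first assertion is a direct extension of the criterion of \cite[Section 3]{FR}. For abelian $G$, \eqref{eq:pos} is their inequality for the trivial character, and the other characters are obtained by twisting the action on $E$. They ask $\eta$ to commute only with $A^G$, but in their examples it commutes with $A$. The proof of the converse adapts the lifting argument of \cite{BJ}.
\end{rem}

\begin{proof}
Apply Theorem \ref{thm:kuc} to $E=\wh A\hot_{\wh A}E$, with $\D_1=\D_\fg$ and $\D_2=\D$. The creation operator of $b\in\wh A$ is $b$ itself, so condition 1) holds by definition. By \eqref{eq:elliptic}, each vector in $C_c^\infty(\D_\fg)E$ lies in a finite sum of the modules $e_\pi E$. These are preserved by the resolvents of $\D$ and lie in $\dom\D_\fg$, which gives 2). Condition 3) is \eqref{eq:pos}.

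For the converse, represent $y\in KK(\wh A,C)$ by $(E,F)$, with $\wh A$ acting non-degenerately and $F$ a self-adjoint contraction. The multipliers of $\wh A$ give actions of $A$ and $G$, and an action $\eta$ of $\Cl(\fg)$. Let $J$ be the $C^*$-algebra of those $T\in\End_C(E)$ for which $T\wh A$ and $\wh AT$ consist of compact operators. It contains $1-F^2$ and the graded commutators of $F$ with multipliers of $\wh A$, and it is stable under multiplication by $F$ and by multipliers. Replace $F$ by $\frac12(F-\eta(c(X_j))F\eta(c(X_j)))$ for each $j$ in turn, and then average over $G$. This changes $F$ by an element of $J$, so we may assume that $F$ is invariant and graded commutes with $\eta$.

Let $\mathcal B$ be the separable $C^*$-algebra generated by $1$, $A$, $F$ and the compact operators which graded commute with $\eta$. The ideal $J_0=\mathcal B\cap J$ acts non-degenerately on $E$. Choose an even, invariant, strictly positive contraction $h\in J_0$, and put $F_1=(1-h)^{1/2}F(1-h)^{1/2}$. Then $F_1-F\in J_0$ and $h\leq1-F_1^2\in J_0$. So functional calculus for $F_1$ gives a non-degenerate homomorphism $C_0((-1,1))\to J_0$.

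Fix homogeneous $G$-finite elements $a_1,a_2,\ldots$ which span a dense self-adjoint subspace of $A$. Quasicentral approximate units can be found in the convex hull of any approximate unit. Hence there are even functions $f_k\in C_c((-1,1))$ with $0\leq f_k\leq1$, equal to $1$ on $[-1+\frac1k,1-\frac1k]$, such that
$$
\|[f_k(F_1),a_j]\|\leq2^{-k},\qquad\|[F_1,a_j]_\pm(1-f_k(F_1))\|\leq2^{-k},\qquad j\leq k.
$$
The function $\psi(s)=s\sum_k(1-f_k(s))$ is continuous and odd on $(-1,1)$, and tends to $\pm\infty$ at $\pm1$. Thus $S=\psi(F_1)$ is odd, self-adjoint, regular and invariant, and it graded commutes with $\eta$. Both $(S+i)^{-1}$ and $S(1+S^2)^{-1/2}-F$ lie in $J_0$. By the estimates, $\sum_k[F_1(1-f_k(F_1)),a_j]_\pm$ converges in norm, so $a_j$ preserves $\dom S$ and $[S,a_j]_\pm$ is bounded. Let $\A$ be the dense algebra of all $G$-finite elements of $A$ with these two properties.

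On $e_\pi E$, the operator $\D_\fg$ is bounded and anticommutes with $S$. So $\D=\bigoplus_\pi(S+\D_\fg)e_\pi$ is self-adjoint and regular, with $\D^2=S^2+\D_\fg^2$, and it has bounded commutators with $\A$. For $a\in\A$, each $ae_\pi(\D+i)^{-1}$ is compact, and the sum over $\pi$ converges in norm by \eqref{eq:elliptic}. Thus $(\A,E,\D)$ is an unbounded equivariant Kasparov module.

The products of elements of $\A$, $\Cl(\fg)$ and the algebras $e_\pi C^*(G)$ have bounded commutators with $\D$, so $\eta$ is a Clifford action. It is positive, because the left side of \eqref{eq:pos} equals $2(\D_\fg\xi|\D_\fg\xi)$. Finally, $\D-S$ is bounded on each $e_\pi E$. So the bounded transforms of $\D$ and $S$ differ by an element of $J$, and $[\D,\eta]=y$.
\end{proof}

\section{Factorisation of all spectral triples.}

From now on $A$ and $C$ are trivially graded. By Bott periodicity, $\wh A$ is naturally $KK$-equivalent to $(A\otimes C_0(\fg))\rtimes G$. It satisfies the UCT if it is $KK$-equivalent to a commutative algebra, \cite{RS87}; this holds, for instance, when $A$ is of type I. For abelian $G$ the algebra $\wh A$ is just $A\rtimes G$, up to a shift in degree.

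The ring $R(G)$ is finitely generated, and it is a finite module over $R(U)$ whenever $G$ is a closed subgroup of a compact Lie group $U$, \cite{Segal}.

\begin{defn}
An $R(G)$-module $M$ is \emph{locally finite} if $R(G)m$ is a finitely generated abelian group for every $m\in M$.
\end{defn}

Since $R(G)$ is noetherian, local finiteness passes to submodules, quotients and extensions.

\begin{thm}[The criterion for factorisation]\label{thm:main}
Let $G$ be a compact Lie group acting on a separable $C^*$-algebra $A$.

(a) If $\wh A$ satisfies the UCT, then the following are equivalent.\\
1) Every equivariant spectral triple for $A$, even or odd, factorises with a unique base class.\\
2) $\Phi_A:KK^*(\wh A,C)\to KK_G^*(A,C)$ is bijective for every separable $C$.\\
3) $K_*(\wh A)$ is a locally finite $R(G)$-module.

(b) Suppose also that $K_*(\wh A)$ is finitely generated over $R(G)$. Then the classes in $KK_G^*(A,\C)$ which factorise form a finitely generated abelian group, and 1)--3) are equivalent to the following.\\
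4) Every equivariant spectral triple for $A$ factorises.

(c) With or without the UCT, 2) holds if the image of $R(G)$ in $KK(\wh A,\wh A)$ is a finitely generated abelian group.
\end{thm}

We prove Theorem \ref{thm:main} by reducing to a torus and then removing one circle at a time. We use the triangulated structure of the category $KK_G$, which has countable direct sums, \cite{MN06}. The functor $A\mapsto\wh A$ is exact and preserves these sums. For $p\in R(G)$, we write $A/p$ for the cone of $p\cdot1_A$.

\subsection{Reduction to a torus.}

Let $H\subset G$ be a closed subgroup, write $\fg=\fh\oplus\fp$ orthogonally, and let $A$ be an $H$-algebra. Put $IA=\Ind_H^G(A\hot\Cl(\fp))$. In particular $I\C=C_\tau(G/H)$ is the algebra of sections of the Clifford bundle. Let $d\in KK_G(C_\tau(G/H),\C)$ be Kasparov's Dirac element, \cite{Kas88}. For every $G$-algebra $B$, the map
$$
W:KK_H^*(A,B)\to KK_G^*(IA,B),\qquad W(x)=\Ind_H^G(x\hot1_{\Cl(\fp)})\otimes_{C_\tau(G/H)}d,
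$$
is an isomorphism, natural in $B$. This is the Poincar\'e duality theorem for bundles of \cite[Section 1]{EEK}, applied to $G\times_HA\to G/H$. That theorem requires a $G$-equivariant trivialisation along short geodesics, which here is parallel transport for the invariant connection $\fp$.

Below, $\wh A$ is formed with $H$ and $\wh{IA}$ with $G$.

\begin{prop}\label{prop:induction}
There is a Morita equivalence $\mu\in KK(\wh{IA},\wh A)$, which is $R(G)$-linear on $K$-theory, such that $W(\partial_A)=\partial_{IA}\otimes\mu$. Consequently $W(\Phi_A(y))=\Phi_{IA}(\mu\otimes y)$ for all $y$.
\end{prop}

\begin{proof}
The exterior algebra $\Lambda$ of $\fp\otimes\C$ carries two anticommuting Clifford actions $c',c''$ of $\fp$, which identify $\Cl(\fp)\hot\Cl(\fp)$ with $\End(\Lambda)$. The class $d$ is represented on $L^2(G,\Lambda)^H$, with $C_\tau(G/H)$ acting through $c'$, by
$$
P_\fp=-i\sum_{X_j\in\fp}c''(X_j)\rho(X_j).
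$$
Here the basis $(X_j)$ is adapted to $\fh\oplus\fp$. Let $\E=L^2(G,\wh A\hot\Lambda)^H$, where $H$ acts on $\wh A$ by left multiplication. Put $\gamma(X)=c(X)$ for $X\in\fh$ and $\gamma(X)=c''(X)$ for $X\in\fp$.

We have $IA\hot\Cl(\fg)\cong\Ind_H^G(A\hot\Cl(\fh)\hot\End(\Lambda))$. So Green's imprimitivity theorem \cite{Green} makes $\E$ an equivalence bimodule between $\wh{IA}$ and $\wh A$. Let $\mu$ be its class. It is $R(G)$-linear because induction commutes with tensoring by representations of $G$.

On $\E$, the group $G$ acts by left translation, and $c(X)$ acts at $g\in G$ by $\gamma(\Ad_{g^{-1}}X)$. The generator of left translation by $X$ is $-\rho(\Ad_{g^{-1}}X)$ at $g$. Hence $\partial_{IA}\otimes\mu$ is represented on $\E$ by $P=-i\sum_j\gamma(X_j)\rho(X_j)$. For $X\in\fh$, invariance shows that $\rho(X)$ acts on $\E$ as $-du(X)$ plus a bounded operator. So $P$ is a bounded perturbation of $P'=\D_\fh+P_\fp$, where $\D_\fh$ acts pointwise on $\wh A$.

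Now $\E$ is also the tensor product of the two modules defining $W(\partial_A)$, and their operators are $\D_\fh$ and $P_\fp$. We check Theorem \ref{thm:kuc} for $P'$. For a $G$-finite section $e$ of the first module, the commutator in 1) is multiplication by continuous functions made from $\D_\fh e$ and the first derivatives of $e$. On the core of $G$-finite vectors, $\D_\fh$ and $P_\fp$ anticommute. This gives $\dom P'\subset\dom\D_\fh$, and it gives 3) with $R=0$.
\end{proof}

Now let $A$ be a $G$-algebra. Embed $G$ in $U=U(n)$, let $T\subset U$ be the diagonal torus, and let $A'$ be $\Ind_G^U(A\otimes C_0(\mathfrak u/\fg))$ with the action restricted to $T$.

\begin{cor}\label{cor:torus}
1) For each $C$, the map $\Phi_{A'}$ is isomorphic to the direct sum of $n!$ copies of $\Phi_A$.\\
2) The algebra $\wh{A'}$ is $KK$-equivalent to $\wh A^{\,\oplus n!}$, and the induced map on $K$-theory is $R(U)$-linear.\\
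3) If $R(G)\cdot1_A$ is a finitely generated abelian group, then so is $R(T)\cdot1_{A'}$.
\end{cor}

\begin{proof}
Let $B=\Ind_G^U(A\otimes C_0(\mathfrak u/\fg))$. By Bott periodicity, $B$ is $KK_U$-equivalent to $IA$, so Proposition \ref{prop:induction} identifies $\Phi_B$ with $\Phi_A$. Applied to $T\subset U$, it identifies $\Phi_{A'}$ with $\Phi_{B\hot C_\tau(U/T)}$. The flag manifold satisfies $C(U/T)\cong\C^{n!}$ in $KK_U$, \cite{MN07}, and so the same is true of its Poincar\'e dual $C_\tau(U/T)$. Lemma \ref{lem:natural} now gives 1) and 2). For 3), the functor $A\mapsto A'$ is $R(U)$-linear, and $R(T)$ is finite over $R(U)$.
\end{proof}

\subsection{Circle actions.}\label{sec:circle}

Let $T=\T\times H$ be a torus and let $A$ be a $T$-algebra. The crossed product $B=A\rtimes\T$ is an $H$-algebra, and we let $\T$ act on it trivially. Carrying out the construction of Section \ref{sec:vertical} for the factor $\T$ alone gives $\partial'\in KK_T^1(A,B)$. Since $d_T$ is the external product of $d_\T$ and $d_H$, we have $\partial_A=\pm\partial'\otimes\partial_B$. Thus
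\begin{equation}\label{eq:stages}
\Phi_A=\pm\Phi'\circ\Phi_B,\qquad\Phi':KK_H^*(B,C)\to KK_T^{*+1}(A,C),\quad\Phi'(y)=\partial'\otimes y.
\end{equation}

\begin{lemma}\label{lem:triangle}
There is an exact triangle $B\xrightarrow{1-t\beta}B\to A\xrightarrow{\pm\partial'}\Sigma B$ in $KK_T$. Here $t$ generates the character group of $\T$, and $\beta\in KK_H(B,B)$ is the descent of a generating character.
\end{lemma}

\begin{proof}
Consider the extension $0\to C_0(\mathbb D)\to C(\overline{\mathbb D})\to C(\T)\to0$ for the unit disc, with $\T$ acting by rotation. By the Thom isomorphism it gives an exact triangle $\C\to\C\to C(\T)\to\Sigma\C$ in $KK_\T$. The first map is the Euler class $1-z$, for a generating character $z$. The last is, up to sign, the Dirac class of the circle. Pull the triangle back along $\T\times\T\to\T$, $(g,h)\mapsto gh^{-1}$, so that the last map becomes $\pm d_\T$. Then tensor with $A$ and descend, as in the proof of Lemma \ref{lem:natural}.
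\end{proof}

Splitting a cycle into spectral subspaces for $\T$ identifies $KK_T^*(B,C)$ with
$$
\Gamma=KK_H^*(B,c_0(\Z,C)).
$$
The character $t$ acts as the shift, and $N=KK_H^*(B,C)$ is the summand at $0\in\Z$. By Lemma \ref{lem:triangle}, the sequence
\begin{equation}\label{eq:exact}
\Gamma\xrightarrow{1-t\beta}\Gamma\longrightarrow KK_T^{*+1}(A,C)\longrightarrow\Gamma\xrightarrow{1-t\beta}\Gamma
\end{equation}
is exact, and $\Phi'$ is the restriction of the second map to $N$.

Let $\Theta:\Gamma\to\Gamma/N$ be induced by $1-t\beta$. Exactness shows that $\Phi'$ is surjective if $1-t\beta$ is injective and $\Theta$ is surjective, and that $\Phi'$ is bijective if $\Theta$ is bijective.

To describe $\Theta$, let $\Gamma_0=KK_H^*(B,c_0(\N,C))$ and let $\sigma$ be the backward shift on $c_0(\N)$. With the evident notation for summands of $\Gamma$, the map $\Theta$ sends $\Gamma_{\geq0}$ to $\Gamma_{>0}$, and $\Gamma_{<0}$ to $\Gamma_{<0}$. Identifying all of these with $\Gamma_0$ gives
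\begin{equation}\label{eq:theta}
\Theta=(\sigma-\beta)\oplus(1-\sigma\beta).
\end{equation}

\begin{prop}\label{prop:basic}
Let $G$ be a compact Lie group and $A$ a $G$-algebra.\\
1) If $\wh A\cong0$ in $KK$, then $\Phi_A$ is bijective for every $C$. If moreover $G$ is a torus, then $A\cong0$ in $KK_G$.\\
2) If $R(G)\cdot1_A$ is a finitely generated abelian group, then $\Phi_A$ is bijective for every $C$.
\end{prop}

\begin{proof}
By Corollary \ref{cor:torus} we may assume that $G=T$ is a torus. We use induction on its dimension, the trivial group being clear.

1) By induction $B\cong0$ in $KK_H$, and hence in $KK_T$. So $A\cong0$ by Lemma \ref{lem:triangle}.

2) Applying descent shows that $R(H)\cdot1_B$ and $\Z[\beta,\beta^{-1}]\subset KK_H(B,B)$ are finitely generated groups. So $\Phi_B$ is bijective by induction. Let $s$ be $\beta$ or $\beta^{-1}$. As $s^{-1}$ is integral over $\Z$, there is an integer polynomial $p$ with $p(0)=1$ and $p(s)=0$. In the ring $KK(c_0(\N),c_0(\N))=\End(\bigoplus_\N\Z)$, the shift $\sigma$ is locally nilpotent, so $p(\sigma)$ is invertible. On $\Gamma_0$, the invertible operator $p(\sigma)=p(\sigma)-p(s)$ is the product of $\sigma-s$ and an operator commuting with $\sigma-s$. So $\sigma-s$ is bijective. By \eqref{eq:theta}, $\Theta$ is bijective, and \eqref{eq:stages} completes the induction.
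\end{proof}

The next result produces non-zero base classes of the zero class.

\begin{prop}\label{prop:kernel}
Let $T$ be a torus and $A$ a $T$-algebra such that $A\rtimes T$ satisfies the UCT. Suppose that $K_*(A\rtimes T)$ is a torsion group or a rational vector space. If $\Phi_A$ is injective for $C=\C$, then $K_*(A\rtimes T)$ is locally finite.
\end{prop}

\begin{proof}
It is enough to prove local finiteness over the representation ring of each circle factor of $T$. Fix one, and let $A_1$ be the crossed product of $A$ by the others. By repeated use of \eqref{eq:stages}, $\Phi_A$ is $\Phi_{A_1}$ followed by other maps, so $\Phi_{A_1}$ is injective. We may therefore assume that $T=\T$ and $B=A\rtimes\T$.

Suppose that $M=K_j(B)$ is not locally finite. A relation $m\in s\Z[s]m$ says that a monic polynomial in $s^{-1}$ annihilates $m$. So there are $m\in M$ and $s\in\{\beta,\beta^{-1}\}$ with $m\notin s\Z[s]m$.

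We construct a subgroup $L\subset M$ such that $m\notin L$, while for each $m'\in M$ we have $s^nm'\in L$ for all large $n$. Enumerate the countable group $M$ as $m_1,m_2,\ldots$, and put $L_0=s\Z[s]m$. Suppose that $L_{k-1}\supset L_0$ is a $\Z[s]$-submodule not containing $m$, and consider the finitely generated $\Z[s]$-module
$$
Q_k=(L_{k-1}+\Z[s]m+\Z[s]m_k)/L_{k-1}.
$$
By Krull's intersection theorem, every element of $\bigcap_ns^nQ_k$ is annihilated by an element of $1+s\Z[s]$. The image of $m$ is non-zero and is annihilated by $s$, so it lies outside $s^nQ_k$ for some $n$. Then $L_k=L_{k-1}+s^n\Z[s]m_k$ does not contain $m$. Take $L=\bigcup_kL_k$.

Next we find $f\in\Hom(M,\Q/\Z)$ which vanishes on $L$ and does not lift to $\Hom(M,\Q)$. If $M$ is torsion, any non-zero character of $M/L$ will do. If $M$ is rational, the image of $\Q m$ in $M/L$ is a non-zero divisible group, so it has uncountably many homomorphisms to $\Q/\Z$. All of them extend to $M/L$, whereas $\Hom(\Q m,\Q)$ is countable. So $f$ exists in this case too. Its image $y$ in $\Ext(M,\Z)\subset KK^{j+1}(B,\C)$ is non-zero.

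Define $\phi:M\to(\Q/\Z)[t,t^{-1}]$ by
$$
\phi(m')=\sum_{n\geq0}f(\beta^nm')t^n\quad\text{if }s=\beta,\qquad
\phi(m')=-\sum_{n\geq1}f(\beta^{-n}m')t^{-n}\quad\text{if }s=\beta^{-1}.
$$
These sums are finite by the choice of $L$, and $\phi(m')-t\phi(\beta m')=f(m')$. Let $\phi_0$ be the image of $\phi$ in $\Ext(M,\Z[t,t^{-1}])\subset KK^{j+1}(B,c_0(\Z))$. Naturality of the UCT gives $(1-t\beta)\phi_0=y$. By \eqref{eq:exact}, $\Phi_A(y)=0$, which is a contradiction.
\end{proof}

\subsection{The proof of the criterion.}

Fix $C$, and let $\cG$ be the class of $G$-algebras $A$ for which $\Phi_A$ is bijective. By Lemma \ref{lem:natural}, $\Phi$ is a natural transformation between cohomological functors which take countable sums to products. So $\cG$ is localising: it is closed under $KK_G$-equivalence, suspensions, cones, countable sums and retracts.

\begin{proof}[Proof of (c), and of 3)$\Rightarrow$2)]
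Call $A$ \emph{admissible} if it satisfies the hypothesis of (c), or if $\wh A$ satisfies the UCT and 3). We must show that admissible algebras lie in $\cG$.

If $A$ is admissible and $p\in R(G)$, then so is $A/p$. In the second case this follows from the long exact sequence in $K$-theory. In the first case, if an ideal $I\subset R(G)$ annihilates $1_{\wh A}$, then the long exact sequence in $KK$ shows that $I^2$ annihilates $1_{\wh{A/p}}$. The group $R(G)/I^2$ is finitely generated when $R(G)/I$ is. In the same way, $p^2$ annihilates $1_{A/p}$, and so does $q^2$ whenever $q$ annihilates $1_A$.

Choose ring generators $v_1,\ldots,v_l$ of $R(G)$. We use induction on the number of $i$ for which no monic polynomial in $v_i$ annihilates $1_A$. If there are none, then $A\in\cG$ by Proposition \ref{prop:basic}, 2). Otherwise take such an $i$, and list the monic polynomials in $v_i$ as $p_1,p_2,\ldots$, each one occurring infinitely often. By induction, every $A/p_k$ lies in $\cG$.

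Let $A_\infty$ be the homotopy colimit of $A\xrightarrow{p_1}A\xrightarrow{p_2}\cdots$. Then $\wh{A_\infty}\cong0$. Indeed, in the first case infinitely many of the maps $\wh A\to\wh A$ vanish, and in the second case $\wh{A_\infty}$ satisfies the UCT and has zero $K$-theory. So $A_\infty\in\cG$ by Proposition \ref{prop:basic}, 1).

The quotient functor $KK_G\to KK_G/\cG$ preserves countable sums, \cite[Chapter 3]{Neeman}, and it inverts each $p_k\cdot1_A$. So $A\cong A_\infty\cong0$ in the quotient, which means that $A\in\cG$.
\end{proof}

\begin{proof}[Proof of 2)$\Rightarrow$1)$\Rightarrow$3)]
Condition 1) is the case $C=\C$ of 2). Assume it, so that $A\in\cG$ for $C=\C$. Let $A_\Q$ be the homotopy colimit of $A\xrightarrow{2}A\xrightarrow{3}A\xrightarrow{4}\cdots$, and let $A_{\Q/\Z}$ be the cone of $A\to A_\Q$. Both lie in $\cG$, and both $\wh{A_\Q}$ and $\wh{A_{\Q/\Z}}$ satisfy the UCT. Their $K$-theory groups are respectively rational and torsion.

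By Corollary \ref{cor:torus}, Proposition \ref{prop:kernel} applies to $(A_\Q)'$ and $(A_{\Q/\Z})'$. So $K_*(\wh{A_\Q})$ and $K_*(\wh{A_{\Q/\Z}})$ are locally finite over $R(U)$, and hence over its finite extension $R(G)$. The long exact sequence gives 3).
\end{proof}

\begin{proof}[Proof of (b)]
By Corollary \ref{cor:torus} we may assume that $G=T$ is a torus. By Proposition \ref{prop:basic}, 1), a $T$-algebra is zero in $KK_T$ if its crossed product satisfies the UCT and has zero $K$-theory.

We claim that $A$ lies in the thick subcategory $\mathcal T$ generated by $\C$. The ring $R(T)$ is noetherian of finite global dimension, and we use induction on the projective dimension of $K_*^T(A)$. Choose a morphism $P\to A$ which is surjective on $K_*^T$, where $P$ is a finite sum of copies of $\C$ and $\Sigma\C$. If $K_*^T(A)$ is projective, then a retract of $P$ maps isomorphically on $K_*^T$, and so is equivalent to $A$. Otherwise the cone of $P\to A$ has smaller projective dimension. This proves the claim. It follows that $KK_T(A,\cdot)$ commutes with countable sums, and that $A$ has a dual $A^\vee\in\mathcal T$.

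Write $K_*(\wh A)$ as an increasing union of finitely generated graded subgroups. By the UCT, $\wh A$ is a homotopy colimit of algebras $B_k$ which satisfy the UCT and have these subgroups as their $K$-theory. The morphism $\partial_A$ factors through some $B_k$. So the range of $\Phi_A$ is contained in a quotient of the finitely generated group $KK^*(B_k,\C)$. This is the first assertion.

Clearly 1) implies 4). If 4) holds, then $K_*^T(A^\vee)=KK_T^*(A,\C)$ is a finitely generated group. So each $v\in R(T)$ has a monic polynomial $p(v)$ which annihilates this group. The homotopy colimit of $A^\vee$ along $p(v)$ then has zero equivariant $K$-theory, and so it is zero. As $KK_T(A^\vee,\cdot)$ commutes with countable sums, a power of $p(v)$ annihilates $1_{A^\vee}$. By duality it annihilates $1_A$. Applying this to ring generators of $R(T)$ gives 3).
\end{proof}

For the basic groups of rank one, this also gives an algebraic test for individual classes.

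\begin{cor}
Let $G$ be $\T$, $SU(2)$ or $SO(3)$, and let $A$ be as in Theorem \ref{thm:main}(b). Then $x\in KK_G^*(A,\C)$ factorises if and only if $R(G)x$ is a finitely generated abelian group.
\end{cor}

\begin{proof}
The range of $\Phi_A$ is an $R(G)$-submodule, so the condition is necessary by (b). For each of these groups, $R(G)$ is finite over a polynomial subring $\Z[v]$. If $R(G)x$ is finitely generated, then $px=0$ for some monic $p\in\Z[v]$, so $x$ is the pullback of a class for $A/p$. Since $R(G)/(p^2)$ is a finitely generated group, that class factorises by Proposition \ref{prop:basic}, 2). Now apply Lemma \ref{lem:natural}.
\end{proof}

\section{Factorisation of the Dirac operator over a compact manifold.}

Recall that $G$ is any compact Lie group. The first part of the next result covers every equivariant spectral triple over a compact locally free $G$-space, whether or not it is of Dirac type.

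\begin{thm}
1) Let $M$ be a compact $G$-space with finite stabilisers. Suppose that there is a unital equivariant homomorphism from $C(M)$ to the centre of the multiplier algebra of $A$. Then $\Phi_A$ is bijective for every $C$.\\
2) Let $M$ be a closed Riemannian $G$-manifold with an equivariant spin$^c$ structure. Its Dirac operator $\D$ factorises if and only if every stabiliser is finite.
\end{thm}

\begin{proof}
1) By the slice theorem, $M$ is covered by closed invariant sets $M_1,\ldots,M_k$ admitting equivariant maps to $G/H_i$, with $H_i$ finite. Let $I_i$ be the kernel of $R(G)\to R(H_i)$. It vanishes in $K_G^0(M_i)$, so $I_1\cdots I_k$ vanishes in $K_G^0(M)$ and therefore annihilates $1_A$. The group $R(G)/I_1\cdots I_k$ is finitely generated, so Theorem \ref{thm:main}(c) applies.

2) Sufficiency follows from 1). Suppose that some stabiliser is infinite, so that a circle $H\subset G$ fixes a point. The Bott element of an invariant ball around that point gives $\xi\in KK_H^*(\C,C(M))$ such that $\xi\otimes\Res[\D]$ is a unit of $R(H)$. Hence
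$$
W(\xi)\otimes[\D]=W(\xi\otimes\Res[\D])\neq0.
$$
The vertical class $\partial_\C$ for the group $H$ lies in $K_1^H(c_0(\Z))=0$, so $\partial_{I\C}=0$ by Proposition \ref{prop:induction}. By Lemma \ref{lem:natural}, $W(\xi)\otimes\partial_{C(M)}=0$. Thus $[\D]$ is not in the range of $\Phi_{C(M)}$.
\end{proof}

\section{Examples: free circle actions and the limits of the criterion.}

\subsection{Crossed products and Cuntz--Krieger algebras.}

Let $\Z^r$ act in any way on a finite CW complex $X$. For the dual action of $\T^r$ on $C(X)\rtimes\Z^r$, the crossed product is Morita equivalent to $C(X)$. So every equivariant spectral triple factorises through $C(X)$, with a unique base class. No equicontinuity is needed.

Now let $N$ be a $k\times k$ matrix of zeros and ones, with no zero row or column. The gauge action on the Cuntz--Krieger algebra $\cO_N$ is free, and its fixed point algebra is AF with $K_0$-group $\varinjlim(\Z^k,N^{\mathrm t})$, \cite{CK}. A generating character acts on this group by $N^{\mathrm t}$, so the group is finitely generated over $R(\T)$. It is finitely generated over $\Z$ exactly when $N$ has determinant $\pm1$ on its eventual range. Theorem \ref{thm:main}(b) gives the following.

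\begin{cor}
Every gauge-equivariant spectral triple for $\cO_N$ factorises if and only if the product of the non-zero eigenvalues of $N$ is $\pm1$.
\end{cor}

For the Cuntz algebra $\cO_n$, $n\geq2$, the failure is complete. Its equivariant $K$-theory is $R(\T)/(1-nt)$, in degree zero. By Proposition \ref{prop:basic}, 1), it is $KK_\T$-equivalent to $\C/(1-nt)$. Hence
$$
KK_\T^0(\cO_n,\C)=0,\qquad KK_\T^1(\cO_n,\C)\cong\Z[1/n].
$$
A base class of an odd class would lie in $KK^0(\cO_n^\T,\C)=\Hom(\Z[1/n],\Z)=0$. So no non-zero class factorises. Allowing equivariant base classes does not help, since $KK^0_\T(\cO_n^\T,\C)=\Hom(\Z[1/n],R(\T))=0$ as well.

\subsection{The hypotheses of the criterion.}

The UCT cannot be removed from the implication 3)$\Rightarrow$2). By \cite{Skandalis} some separable algebra fails the UCT. Choose a $KK$-morphism into it from a commutative algebra which is an isomorphism on $K$-theory, and let $A$ be the cone. Then $K_*(A)=0$ and $1_A\neq0$ in $KK(A,A)$. Give $A$ the trivial action of $\T$. Then $K_*(\wh A)=0$, so 3) holds. But $\partial_A=1_A\hot\partial_\C=0$, so $1_A\in KK_\T(A,A)$ does not factorise. We do not know whether the converse implication 2)$\Rightarrow$3) holds without the UCT.

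Uniqueness cannot be removed from 1) outside the setting of (b). For $G=\T$, let $A$ be the homotopy colimit of $\C/2$ along all polynomials which are non-zero modulo $2$, each repeated infinitely often. Then $B=A\rtimes\T$ satisfies the UCT, and its $K$-theory $M$ is a rational function field over $\F_2$, which is not locally finite.

In the notation of Section \ref{sec:circle}, with $C=\C$, the UCT gives $\Gamma=\Hom(M,\F_2[t,t^{-1}])$. The kernel of $1-t\beta$ consists of module maps from the field $M$ to $\F_2[t,t^{-1}]$, so it is zero. Similarly $\Gamma_0=\Hom(M,Q)$, where $Q=\bigoplus_\N\F_2$. The cokernel of $\sigma-\beta^{\pm1}$ on $\Gamma_0$ is $\Ext^1_{\F_2[s]}(M,Q)$, where $s$ acts as $\beta^{\pm1}$ on $M$ and as $\sigma$ on $Q$. This group vanishes, because $Q$ is a divisible $\F_2[s]$-module. So $\Theta$ is surjective, and every equivariant spectral triple for $A$ factorises. By Theorem \ref{thm:main}(a), the base classes are not unique.

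\end{document}
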